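# Protecting topological order against arbitrary perturbations by patterned couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder can preserve the topological order of the toric code after a quantum quench when the model reduces to free-fermion chains. We treat arbitrary quasi-local perturbations of strength $\epsilon$ in two dimensions, and replace disorder by bounded periodic couplings that are constant on large bricks. With three coupling values, the quenched state stays connected to the initial state by a short-range unitary, for times and system sizes up to $\exp(c\epsilon^{-1/3})$. With four values, a decoder that does not know the perturbation recovers the logical qubits up to time $\exp(c\epsilon^{-1/2})$, at any energy density, with an error exponentially small in the linear size $L$. Conversely, no bounded couplings, random or not, protect a large memory against all such perturbations up to time $L\exp(C/\epsilon)$.

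***Introduction.—***The ground space of the two-dimensional toric code [1] is stable under weak local perturbations [2], but a state stored in it need not be. Switching on a perturbation creates anyons, which move at no cost in energy and can corrupt the encoded qubits [3,4]. Random couplings have been proposed as a cure, because they localize noninteracting excitations [5,6]. On this basis Zeng *et al.* [7] concluded that a quench leaves the state in the toric code phase at all times. Their fields are chosen so that the model splits into independent free-fermion chains, and they left general two-dimensional models open. With general interactions, strong disorder or incommensurate potentials make the spreading of correlations nonperturbatively slow [8], but permanent localization is not expected in two dimensions [9].

A second route is prethermalization, which makes one or several global charges almost conserved [10,11]. Else *et al.* [12] used it to protect a qubit in the planar code, and observed that conserving the anyon number does not help on a torus. Wildeboer *et al.* [13], the closest earlier work, recast the mechanism in terms of subsystem codes and obtained a stretched-exponential lifetime from two charges. In these models the protected strings run along the edge of the sample and the bulk anyons remain free, so a larger sample does not give a better memory. Emergent logical operators at nonzero energy density have recently been established for codes with linear confinement [14], which cannot be local in finite dimension.

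In this Letter we show that a brick pattern turns two or three global charges into an extensive set of local conservation laws that trap the anyons. A grid of energy barriers for anyons was proposed in Ref. [15] against thermal noise. Here the barriers come from the arithmetic of the couplings and work at any energy density. We extend the local-unitary picture of Ref. [7] to arbitrary perturbations (Theorem 1) and prove a memory time with no restriction to small systems (Theorem 2). The price is a finite, stretched-exponential time. Theorem 3 shows that for the memory this price cannot be avoided.

***Toric code with patterned couplings.—***Qubits live on the bonds of an $L\times L$ torus. A site carries the two bonds leaving it rightward and upward. The star $A_s=\prod\sigma^x$ is *based* at its vertex, and the plaquette $B_p=\prod\sigma^z$ at its lower-left corner. We write $g_a$ for either stabilizer and $n_a=(1-g_a)/2$. Distances and connectedness refer to the maximum norm. The post-quench Hamiltonian is

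$$H=H_0+V,\qquad H_0=\sum_aJ_an_a,\qquad V=\sum_XV_X ,$$

where $V_X$ is Hermitian and supported on a connected set $X$. We assume only that

$$\|V\|_\kappa:=\max_x\sum_{X\ni x}e^{\kappa|X|}\|V_X\|\le\epsilon \tag{1}$$

for a fixed $\kappa>0$. This covers fields in any direction, all finite-range interactions, and $O(\epsilon)$ errors in the $J_a$. Throughout, $\epsilon$ is sufficiently small, and $c,C$ are positive constants that depend only on $\kappa$.

Let $L$ be a multiple of $24\ell$ and tile the torus with the bricks

$$b_{ij}=\{(x,y):\ 0\le x-4\ell i-2\ell j<4\ell,\ \ 0\le y-2\ell j<2\ell\}.$$

The neighbors of a brick differ from it by $\pm(1,0)$, $\pm(0,1)$ or $\pm(-1,1)$, so the bricks form a triangular lattice. Nonadjacent bricks are more than $2\ell$ apart. We use two patterns.

* **Pattern I** ($d=3$). Every stabilizer based in $b_{ij}$ has $J=2^{k/3}$, where the color $k\in\{0,1,2\}$ equals $i-j$ mod 3.
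* **Pattern II** ($d=2$). The stars based in $b_{ij}$ form an *e-brick*, and the plaquettes based in $b_{ij}+(\ell,\ell)$ form an *m-brick*. Both have $J=\alpha_i+\sqrt2\,\beta_j$, where $\alpha_i\in\{1,2\}$ and $\beta_j\in\{0,1\}$ have the parities of $i$ and $j$.

In both cases we set $\ell=\lfloor\epsilon^{-1/d}\rfloor$. Collecting terms gives $H_0=\sum_{k=1}^d\omega_kN_k$, where each $N_k$ is an integer combination of the $n_a$, and $\omega=(1,2^{1/3},2^{2/3})$ or $\omega=(1,\sqrt2)$.

In pattern II, adjacent bricks of the same type are separated by a *wall*. Its operator is the product of $\sigma^x$ over the bonds joining the two e-bricks, or of $\sigma^z$ over the bonds shared by the two m-bricks. We regard walls as the edges of the two triangular lattices of bricks.

***Dynamical localization and quasiadiabatic connection.—***We need two estimates, proved in the Supplemental Material. Call an operator *strongly supported* on $X$ [12] if it is supported on $X$ and commutes with every stabilizer whose support is not inside $X$. The first estimate is a prethermal normal form of the type in Refs. [10,11].

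**Lemma 1.** *There is a unitary $Y=e^{G_{n-1}}\cdots e^{G_0}$ such that $YHY^\dagger=H_0+D+R$. The $G_j$, $D$ and $R$ are sums of strongly supported terms. Each term $D_X$ has $|X|\le\ell/4$ and commutes with every $N_k$. With $\nu=\kappa/36$,*

$$\sum_j\|G_j\|_\nu\le C\epsilon,\qquad \|R\|_\nu\le C\epsilon\,e^{-c\ell}. \tag{2}$$

Set $T=e^{c\ell}$, with $c$ as in Eq. (2). Write $U(t)=e^{-itH}=Y^\dagger e^{-it(H_0+D+R)}Y$ and expand it as a Dyson series in the terms of the $G_j$ and of $R$, keeping $H_0+D$ unexpanded. Each inserted term is a *fault*. The *locations* are the bricks in pattern I and the walls in pattern II. Then $U(t)=\sum_FU_F$, where $U_F$ collects the terms whose faults touch exactly the set $F$ of locations.

**Lemma 2.** *Fix $\eta>0$. If $\epsilon$ is small enough and $0\le t\le T$, then $\|\sum_{F\supseteq S}U_F\|\le\eta^{|S|}$ for every set $S$ of locations. The same holds for the expansion of $Y$ alone.*

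These estimates give our first result.

**Theorem 1.** *Take pattern I and any $V$ obeying Eq. (1). For every $t\ge0$ and integer $r\ge1$ there is a product $U_r(t)$ of commuting unitaries, each of diameter at most $C\ell r$, such that every ground state $\psi$ of $H_0$ satisfies*

$$\|U(t)\psi-Y^\dagger U_r(t)Y\psi\|\le Le^{-r}+L^2t/T. \tag{3}$$

*Proof.* Let $n(b)$ count the anyons based in the brick $b$. The support of a term $D_X$ meets only mutually adjacent bricks, and these have different colors. Since $D_X$ conserves the number of anyons of each color, it commutes with every $n(b)$.

Let $\hat X$ be the bounding box of $X$ enlarged by two sites. Its diameter is less than $\ell$. Let $\Pi_X$ project onto the states in which all bricks meeting $\hat X$ are empty. A Pauli string supported on $X$ either anticommutes with a stabilizer based in $\hat X$ or is proportional to a product of such stabilizers. Hence $D_X\Pi_X=\Pi_XD_X\Pi_X=c_X\Pi_X$ for a real number $c_X$.

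A *cluster* is a connected component of the set of occupied bricks. For a connected set $\Gamma$ of bricks, let $\Pi_\Gamma$ project onto the states in which $\Gamma$ is a cluster, and put

$$H_\Gamma=\sum_{a\text{ based in }\Gamma}J_an_a+\sum_{\hat X\text{ meets }\Gamma}(D_X-c_X).$$

Each $\hat X$ meets at most one cluster, and $D_X-c_X$ vanishes when it meets none. Up to a constant, therefore, $H_0+D=\sum_\Gamma H_\Gamma\Pi_\Gamma$. These summands commute. Indeed, the projectors commute with all the $H_\Gamma$, and for $\Gamma\ne\Gamma'$ either $\Pi_\Gamma\Pi_{\Gamma'}=0$ or $H_\Gamma$ and $H_{\Gamma'}$ have disjoint supports. Let $U_r(t)$ be the product of the gates $e^{-itH_\Gamma\Pi_\Gamma}$ with $|\Gamma|\le r$, times the overall phase. It agrees with $e^{-it(H_0+D)}$ on states with no cluster larger than $r$.

A fault that does not touch $b$ commutes with $n(b)$. By Lemma 2, the probability that all bricks of a set $S$ are occupied in $Y\psi$ is at most $\eta^{2|S|}$. There are at most $L^2C^r$ connected sets of $r+1$ bricks. For small $\eta$, the component of $Y\psi$ containing a cluster larger than $r$ thus has norm at most $Le^{-r}/2$. This gives the first term of Eq. (3). Dropping $R$ costs at most $tL^2\|R\|_\nu$, which gives the second. ∎

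Commuting gates enlarge the support of an operator by at most their diameter, and $Y$ is generated by interactions of total strength $O(\epsilon)$. Conjugating $H_0$ by $Y^\dagger U_r(t)Y$ therefore gives a continuous isospectral family of quasi-local Hamiltonians whose range $O(\ell r)$ does not grow with $t$. For $L,t\le T^{1/4}$ and $r\simeq2\ln L$, the evolved state is within $O(1/L)$ of a ground state of this family. This is the criterion for remaining in the same phase [16] used in Ref. [7], now met for every perturbation.

***Quantum memory.—***Storing a qubit requires only that the parity $Q_b=\prod_{a\in b}g_a$ of each brick be conserved locally. Pattern II achieves this with two frequencies instead of three.

A *wall loop* $\gamma$ is a set of walls of one type that contains an even number of the three walls at every junction. The product $W_\gamma$ of their operators is an ordinary Wilson loop. The $W_\gamma$ include all the $Q_b$ and a full set of logical operators. Call an operator *neutral* if it commutes with every $W_\gamma$. For example, $H_0$ is neutral, and so is any string that moves anyons inside one brick.

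For a Pauli string $P$, let the *record* $f(P)$ be the set of walls whose operators anticommute with $P$. Records add modulo 2, and the boundary $\partial f(P)$ is the set of bricks whose parity $P$ flips. The string is neutral exactly when its record is a sum of elementary triangles.

The key fact is that **every term $D_X$ is neutral**. To see this, label each brick by $\lambda_b=(i,j)$ mod 2. The term $D_X$ commutes with the Pauli operators $(-1)^{N_1}=\prod_bQ_b^{\,i}$ and $(-1)^{N_2}=\prod_bQ_b^{\,j}$, and so does every Pauli string $P$ in its expansion. Put $q_b=1$ if $P$ flips $Q_b$, and $q_b=0$ otherwise. Since anyons of each type are created in pairs, we have modulo 2

$$\sum_bq_b\lambda_b=0,\qquad\sum_{\text{e-bricks}}q_b=\sum_{\text{m-bricks}}q_b=0. \tag{4}$$

The brick boundaries lie on a square grid of spacing $\ell$ whose lines alternate between the two types. The stabilizers touching $X$ are based in a box of side less than $\ell$, which is crossed by at most one horizontal and one vertical line. There are two cases.

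* The lines crossing the box, if any, have the same type. The box meets one brick of the other type, and at most three mutually adjacent bricks of this type. Adjacent bricks have different labels, so Eq. (4) forces $q=0$.
* The lines have different types. The box meets at most two bricks of each type. Flipping the pair separated by the vertical line contributes $(1,0)$ to the first sum. Flipping the pair separated by the horizontal line contributes $(0,1)$ or $(1,1)$. These vectors are independent, so again $q=0$.

Thus $f(P)$ has no boundary and involves at most three mutually adjacent bricks of each type. It is a sum of triangles, as claimed.

Our decoder $\mathcal R$ is minimum-weight matching [17] on the bricks. It measures all stabilizers and finds a smallest set $M$ of walls whose boundary is the set of odd bricks. It moves one anyon across each wall of $M$, and then annihilates all anyons by strings inside the bricks. The correction has record $M$ and does not depend on $V$ or $t$.

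**Theorem 2.** *Take pattern II and any $V$ obeying Eq. (1). Let $\psi$ be a ground state of $H_0$, let $E$ be a neutral unitary, and put $\Psi(t)=U(t)E\psi$. For all $0\le t\le T$, where $T\ge\exp(c\epsilon^{-1/2})$,*

$$1-\langle\psi|\,\mathcal R\big(|\Psi(t)\rangle\langle\Psi(t)|\big)\,|\psi\rangle\le4(L/\ell)^4e^{-L/2\ell}. \tag{5}$$

The choice $E=1$ is the zero-temperature quench. Other choices create any anyon configuration with an even number in each brick, so the theorem holds at any energy density.

The fault sets add coherently, so the usual union bound is not available. Thresholds for coherent noise were proved in Ref. [18]. We use the following version, adapted to Lemma 2 and proved in the Supplemental Material.

**Lemma 3.** *Let $\Omega$ be a set of walls, let $t\le T$, and suppose that $|\Omega|e^{-k}\le1$ with $k\ge1$. There is a family $\mathfrak B$ of fault sets such that $U_{\rm bad}=\sum_{F\in\mathfrak B}U_F$ has norm at most $2|\Omega|e^{-k}$. No $F\notin\mathfrak B$ contains half or more of the edges of a simple path or cycle in $\Omega$ of length at least $k$.*

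*Proof of Theorem 2.* The evolution between faults is neutral. Hence $U_FE$ is a combination of Pauli strings whose records have the form $f+(\text{triangles})$ with $f\subseteq F$. For such a string, $f+M$ has no boundary and splits into edge-disjoint simple cycles. By the minimality of $M$, at least half of each cycle lies in $f$. If every cycle is contractible, the corrected string is neutral and has trivial syndrome, so it acts on $\psi$ as a scalar.

A noncontractible cycle has at least $k=L/4\ell$ edges. Apply Lemma 3 to the set of all walls, for which $|\Omega|\le(L/\ell)^2$. If $|\Omega|e^{-k}>1$, Eq. (5) is trivial. Otherwise every Kraus operator of $\mathcal R$ maps $(U-U_{\rm bad})E\psi$ to a multiple of $\psi$, and the left side of Eq. (5) is at most $\|U_{\rm bad}\|^2$. ∎

***Wilson loop expectation value.—***The protection can also be seen without a global decoder, using Wilson loops fattened by local error correction [19]. Take pattern II, a wall loop $\gamma$, and an integer $1\le r\le L/4\ell$. Let $\mathcal N$ consist of the bricks fewer than $r$ steps from those bordering $\gamma$, and let $\Omega$ be the set of their walls. Choose a smallest $M\subseteq\Omega$ whose boundary reproduces the parities $Q_b$ on $\mathcal N$, and define

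$$\widetilde W_\gamma=(-1)^{|M\cap\gamma|}\,W_\gamma .$$

This $\pm1$ observable is supported within $O(r\ell)$ of $\gamma$ and does not depend on $V$ or $t$.

With $f$ as above, $(f\cap\Omega)+M$ splits into simple cycles and simple paths with both ends outside $\mathcal N$. Each piece lies at least half in $f$. A piece that contains an odd number of walls of $\gamma$ is either a noncontractible cycle or a path that reaches $\gamma$ from outside $\mathcal N$. In either case it has at least $r$ edges. Lemma 3 with $k=r$ therefore gives $\widetilde W_\gamma U_F\psi=U_FW_\gamma\psi$ for $F\notin\mathfrak B$. Consequently, for $t\le T$,

$$\|\widetilde W_\gamma U(t)\psi-U(t)W_\gamma\psi\|\le C|\gamma|r^2e^{-r}. \tag{6}$$

The bound is trivial when $|\Omega|e^{-r}>1$. For large contractible loops, a thickness $r\simeq2\ln|\gamma|$ gives $\langle\widetilde W_\gamma\rangle\to1$. This is the zero law that signals deconfinement [19].

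***Long-range entanglement.—***Equation (6) also shows that, for $t\le T$ and large $L/\ell$, no circuit of nearest-neighbor gates of depth less than $L/8$ prepares $U(t)\psi$ from a product state. The argument is of the kind introduced in Ref. [20].

Take a horizontal e-wall loop $\gamma$ and its translate $\gamma'$ by $L/2$. Choose $r\simeq cL/\ell$ so that the fattened loops are more than $L/4$ apart. Since $W_\gamma\psi=W_{\gamma'}\psi$, Eq. (6) gives $\langle\widetilde W_\gamma\widetilde W_{\gamma'}\rangle\to1$. After a circuit of that depth this expectation would factorize, forcing $|\langle\widetilde W_\gamma\rangle|\to1$. The same would hold for an m-wall loop winding vertically. But these two fattened loops anticommute, so the squares of their expectations sum to at most one, a contradiction.

***Limit on the storage time.—***One might hope that other couplings, such as the random ones of Ref. [7], would give permanent protection against arbitrary perturbations. They cannot.

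**Theorem 3.** *Let the couplings $J_a\in[1,4]$ be arbitrary and let $L\ge C/\epsilon$. There is a time $t\le Le^{C/\epsilon}$ with the following property. For every recovery channel, which may depend on $J$ and $t$, there are a perturbation obeying Eq. (1) and a ground state for which the recovered state has infidelity at least*

$$\tfrac12\left[1-\exp\left(-Le^{-C/\epsilon}\right)\right].$$

The proof is in the Supplemental Material. It extends the state-transfer attack of Refs. [3,4] from a single anyon to a bubble of $O(1/\epsilon)$ anyons. The perturbation can shift the energy of such a bubble by order one, which is enough to make it resonant in any landscape. With uniform couplings a single anyon suffices, and the same construction erases a qubit in time $O(L/\epsilon)$ once $L\gg\epsilon^{-2}$.

***Conclusion and remarks.—***Bounded periodic couplings protect the two-dimensional toric code against every weak quasi-local perturbation for a stretched-exponential time, with an error exponentially small in $L$. Neither disorder nor integrability is needed. Theorems 2 and 3 place the best storage time that can be guaranteed uniformly in large $L$ between $\exp(c\epsilon^{-1/2})$ and $\exp(C/\epsilon)$, as one sees by taking $L\simeq e^{2C/\epsilon}$ in Theorem 3.

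Several limitations remain. We have not determined the optimal exponent between $1/2$ and $1$, and our constants are not optimized. Pattern II traps topological charge but not necessarily energy, so we do not claim Theorem 1 for it. The perturbations in Theorem 3 are adversarial and contain exponentially weak terms on $O(1/\epsilon)$ sites. They do not contradict results for special fields such as those of Ref. [7]. Finally, our system is closed. A heat bath that can supply the energy differences between bricks would carry anyons across the walls.

## Supplemental Material

### A. Normal form

We prove Lemma 1. Enlarging each $X$ by one layer of sites makes $V_X$ strongly supported and multiplies $|X|$ by at most 9. With these supports, $\|V\|_{\kappa_0}\le\epsilon_0$, where $\kappa_0=\kappa/9$ and $\epsilon_0=9\epsilon$. Conjugation by $e^{i\tau N_k}$ preserves strong support. A commutator is strongly supported on the union of the two supports.

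*Small denominators.* For nonzero $\mathbf k\in\mathbb Z^d$, the number $\mathbf k\cdot\omega$ is a nonzero algebraic integer in a field of degree $d$. Its field norm has modulus at least one and its conjugates are $O(|\mathbf k|)$. Hence $|\mathbf k\cdot\omega|\ge c|\mathbf k|^{1-d}$.

Let $O$ be Hermitian and strongly supported on $X$. Decompose $O=\sum_{\mathbf k}O^{(\mathbf k)}$ with $[N_i,O^{(\mathbf k)}]=k_iO^{(\mathbf k)}$. Only $|k_i|\le4|X|$ occur, so all nonzero frequencies have modulus at least $\Delta=c|X|^{1-d}$. The part $\bar O=O^{(0)}$ is the time average of $O(\tau)=e^{i\tau H_0}Oe^{-i\tau H_0}$, so $\|\bar O\|\le\|O\|$.

Fix a smooth odd function $\varphi$ with $\varphi(u)=1/u$ for $|u|\ge1$. Since $\varphi,\varphi'\in L^2$, we have $\varphi(u)=\int\hat\varphi(\tau)e^{i\tau u}d\tau$ with $\hat\varphi\in L^1$. The anti-Hermitian operator

$$\mathcal G(O)=\sum_{\mathbf k\ne0}\frac{O^{(\mathbf k)}}{\mathbf k\cdot\omega}=\frac1\Delta\int\hat\varphi(\tau)\,O(\tau/\Delta)\,d\tau$$

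is strongly supported on $X$ and satisfies

$$[\mathcal G(O),H_0]=\bar O-O,\qquad\|\mathcal G(O)\|\le C|X|^{d-1}\|O\|. \tag{A1}$$

*Commutators.* Summing over overlapping supports and using $|X|\le e^{\delta|X|}/(e\delta)$ gives

$$\|[G,Z]\|_{\mu-\delta}\le\frac4{e\delta}\|G\|_\mu\|Z\|_\mu .$$

Apply this $m$ times with step $\delta/m$ and use $(m/e)^m\le m!$. The result is

$$\frac1{m!}\|{\rm ad}_G^mZ\|_{\mu-\delta}\le\left(\frac{4\|G\|_\mu}\delta\right)^m\|Z\|_\mu. \tag{A2}$$

*Iteration.* Put $\delta=\kappa_0/4n$ and $\kappa_j=\kappa_0-2j\delta$. Suppose that after $j$ steps the Hamiltonian is $H_0+D_j+V_j$, that every term of $D_j$ commutes with the $N_k$, and that

$$\|V_j\|_{\kappa_j}\le2^{-j}\epsilon_0,\qquad\|D_j\|_{\kappa_j}\le2\epsilon_0(1-2^{-j}).$$

This holds at $j=0$ with $D_0=0$ and $V_0=V$. Define $G_j=\mathcal G(V_j)$ term by term and conjugate by $e^{G_j}$. By Eq. (A1) we obtain $D_{j+1}=D_j+\bar V_j$ and

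$$V_{j+1}=\sum_{m\ge1}{\rm ad}_{G_j}^m\left[\frac{D_j+V_j}{m!}-\frac{V_j-\bar V_j}{(m+1)!}\right].$$

Equation (A1) also gives $\|G_j\|_{\kappa_j-\delta}\le C\delta^{1-d}\|V_j\|_{\kappa_j}$. If $\epsilon_0\delta^{-d}$ is small, the series is dominated by a geometric one, and Eq. (A2) yields

$$\|V_{j+1}\|_{\kappa_{j+1}}\le C\epsilon_0\delta^{-d}\|V_j\|_{\kappa_j}\le\tfrac12\|V_j\|_{\kappa_j}.$$

Because $\epsilon\ell^d\le1$, the induction closes with $n=\lfloor c\ell\rfloor$.

Since $\kappa_j\ge2\nu$, Eq. (A1) gives $\|G_j\|_\nu\le C2^{-j}\epsilon$. Let $D$ consist of the terms of $D_n$ with $|X|\le\ell/4$, and let $R$ be $V_n$ plus the other terms of $D_n$. Then $\|R\|_\nu\le\epsilon_0(2^{-n}+2e^{-\nu\ell/4})$, which proves Eq. (2). ∎

### B. Fault expansion

We prove Lemma 2 by the method of Ref. [21]. Let $\#X$ be the number of locations touched by $X$. Choose a maximal subset of $X$ whose points are more than $\ell$ apart. Since $X$ is connected, this subset has at most $1+2|X|/\ell$ points, and $X$ lies within distance $\ell$ of it. Hence $\#X\le C(1+|X|/\ell)$.

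Fix $\Lambda=\max(1,e/\eta)$. For large $\ell$ we have $\Lambda^{\#X}\le C_\eta e^{\nu|X|}$. The time-integrated norm of the faults supported on $X$ is at most

$$w_X=2\sum_j\|G_{j,X}\|+t\|R_X\|.$$

A location has $O(\ell^{d-1})$ sites. By Eq. (2), for $t\le T$ and any fixed location,

$$\sum_{X\text{ touching it}}\Lambda^{\#X}w_X\le C'_\eta\,\ell^{d-1}\epsilon\le C'_\eta/\ell\le1 .$$

In $\sum_{F\supseteq S}U_F$, the faults that miss $S$ are unrestricted and resum into unitary propagators. The other faults $X_1,\dots,X_m$ must cover $S$, and the indicator of this event is at most $\Lambda^{-|S|}\prod_i\Lambda^{\#X_i}$. Time ordering supplies a factor $1/m!$. The norm is therefore at most

$$\Lambda^{-|S|}\exp\Big(\sum_{X\text{ touching }S}\Lambda^{\#X}w_X\Big)\le(e/\Lambda)^{|S|}\le\eta^{|S|}.$$

The same estimate applies to $Y$. ∎

### C. Coherent sums over fault sets

We prove Lemma 3 with multiscale clusters in the spirit of Ref. [22]. Measure the distance between walls in the line graph of the brick lattice. Balls of radius $\rho$ contain $O(\rho^2)$ walls. Call a nonempty set $S$ *dense* if every splitting $S=A\sqcup B$ into nonempty parts satisfies

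$${\rm dist}(A,B)\le16\min(|A|,|B|)^2 .$$

*Unions.* Suppose two dense sets $S,S'$ intersect or satisfy ${\rm dist}(S,S')\le16\min(|S|,|S'|)^2$. Then their union is dense, because any splitting of it either splits one of them or is the pair $(S,S')$. So every set is the disjoint union of its maximal dense subsets, and any two of these violate the last inequality.

*Counting.* Let $S$ be dense with $s$ elements, and take a minimum spanning tree of $S$. Deleting the edges longer than $16h^2$ leaves components that are more than $16h^2$ apart. If there are several, each has more than $h$ elements. Taking $h=\lceil s/u\rceil$ shows that the $u$-th longest edge has length at most $64(s/u)^2$. The product of the edge lengths is therefore at most $64^s(s^s/s!)^2\le(64e^2)^s$.

There are at most $4^s$ rooted plane trees with $s$ vertices, and $\sum_{w'\ne w}{\rm dist}(w,w')^{-3}$ is bounded. Weighting each tree edge by its length to the power $-3$ shows that at most $C_1^s$ dense sets of size $s$ contain a given wall, where $C_1$ is an absolute constant.

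*Paths.* Suppose $F$ contains at least half of a simple path or cycle $\pi$ with $n$ edges. Let $s$ be the largest size of a dense subset of $F\cap\pi$. The maximal dense subsets of size at least $2^j$ are more than $16\cdot4^j$ apart, so there are at most $1+n/(16\cdot4^j)$ of them. Hence

$$\frac n2\le\sum_{1\le2^j\le s}2^{j+1}\left(1+\frac n{16\cdot4^j}\right)\le4s+\frac n4,$$

and $s\ge n/16$. Call a dense subset of $\Omega$ *large* if it has at least $k/16$ elements. The family $\mathfrak B$ of sets containing a large dense set then has the property required in Lemma 3.

*Inclusion–exclusion.* Write $1_{\mathfrak B}(F)=\sum_{S\subseteq F}\mu(S)$, where

$$\mu(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}1_{\mathfrak B}(S'),\qquad|\mu(S)|\le2^{|S|}.$$

If some $w\in S$ lies in no large dense subset of $S$, the terms with and without $w$ cancel. So $\mu(S)\ne0$ only when $S$ is a nonempty union of large dense sets, and hence a disjoint union of them. Since $U_{\rm bad}=\sum_S\mu(S)\sum_{F\supseteq S}U_F$, Lemma 2 with $2C_1\eta\le e^{-17}$ gives

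$$\|U_{\rm bad}\|\le\exp\Big(|\Omega|\sum_{s\ge k/16}(2C_1\eta)^s\Big)-1\le\exp(|\Omega|e^{-k})-1\le2|\Omega|e^{-k}.\qquad∎$$

### D. Resonant bubbles

We prove Theorem 3. Let $K=\lceil C_2/\epsilon\rceil$. Cut each row of stars into $2u\ge4$ consecutive blocks of between $K$ and $2K$ stars, indexed modulo $2u$.

*Tuning the energies.* In block $i$, let $I_i$ be the shortest initial segment of odd length whose couplings sum to at least $K/2$. The excess is less than 8, and $|I_i|\ge K/8$. Lowering each coupling in $I_i$ by at most $64/K$ makes the sum exactly $K/2$. For large $C_2$ this change has $\kappa$-norm at most $\epsilon/2$. Call the tuned Hamiltonian $H_0'$.

*Moving the bubbles.* Let $Z_i$ be the product of $\sigma^z$ on horizontal bonds within blocks $i$ and $i+1$ that flips exactly the stars in $I_i\cup I_{i+1}$. The product of all the $Z_i$ in a row has no endpoints. It contains each bond between two blocks once, because the $|I_i|$ are odd. It is therefore the logical loop $\bar Z$ along that row.

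Let $\Pi_i^0$ project onto block $i$ being empty, and $\Pi_i^1$ onto exactly $I_i$ being excited in that block. With $\theta=e^{-C_3/\epsilon}$, define for each row

$$h=\frac\theta u\sum_{j=1}^{u-1}\sqrt{j(u-j)}\;Z_j\left(\Pi_j^1\Pi_{j+1}^0+\Pi_j^0\Pi_{j+1}^1\right),$$

$$\Theta=\exp\left[-i\theta Z_0\left(\Pi_0^0\Pi_1^0+\Pi_0^1\Pi_1^1\right)\right].$$

Operators belonging to different rows commute. Let $H$ be $H_0'+\sum_{\rm rows}h$, conjugated as $\Theta^\dagger(\cdot)\Theta$ in every row. Then $H-H_0'$ consists of terms of norm $O(K\theta)$ on connected sets of $O(K)$ sites, with $O(1)$ terms touching each site. For large $C_3$, the perturbation $V=H-H_0$ obeys Eq. (1).

Let $\chi$ be a state with no excited stars in a given row, and put $\chi_j=Z_0\cdots Z_{j-1}\chi$ for $1\le j\le u$. The stars of this row give energy $K$ to every $\chi_j$. The operator $h$ annihilates $\chi$. On the span of the $\chi_j$ it acts as $(2\theta/u)S^x$ for a spin $(u-1)/2$. At $t=\pi u/2\theta\le Le^{C/\epsilon}$ it has carried $\chi_1$ to $\chi_u$, up to a phase [23]. Since $\Theta\chi=\cos\theta\,\chi-i\sin\theta\,\chi_1$ and $\Theta\chi_u=\chi_u$, the evolution of the row is

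$$\chi\mapsto\cos\theta\;\Theta^\dagger\chi+e^{i\phi}\sin\theta\;\chi_u. \tag{D1}$$

*Hiding the direction.* In each row we now make two independent, uniformly random choices. The first is the sign of the last hopping term, which is the sign of $\chi_u$ in Eq. (D1). The second is whether to use the mirror construction through the blocks $0,-1,\dots,-u$, which replaces $\chi_u$ by $\bar Z\chi_u$.

Averaging over the sign removes the interference between the two terms of Eq. (D1). Averaging over the direction makes the second term apply $\bar Z$ with probability $1/2$. All the operators involved commute with $\bar Z$, and the loops $\bar Z$ of different rows act identically, because no plaquette is ever excited.

Choose a ground state with $\psi\perp\bar Z\psi$. The averaged outputs for $\psi$ and $\bar Z\psi$ coincide, except on the branch in which all $L$ rows take the first term. That branch has weight $\cos^{2L}\theta\le e^{-L\theta^2}$, which bounds the trace distance of the two outputs. Any recovery channel therefore has average infidelity at least $\frac12(1-e^{-L\theta^2})$. Some choice of perturbation and ground state attains at least this average. ∎
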